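\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand\Re{{\operatorname{Re}}}
\renewcommand\Im{{\operatorname{Im}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
  \newtheorem{remark}[theorem]{Remark}

\title{Sharp Strichartz inequalities on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in the $L^4$ Strichartz inequality for the Schr\"odinger equation on the hyperbolic plane. It equals the euclidean constant, it is not attained, and the deficit is completely monotone under heat flow. We also show that the best constant is the euclidean one for the shifted wave equation on hyperbolic space of any dimension, and for the Klein--Gordon equation in dimension three. By contrast, the sharp Schr\"odinger inequality fails on certain Cartan--Hadamard surfaces of arbitrarily small curvature.
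\end{abstract}
\maketitle

\section{Introduction}
Many sharp inequalities of euclidean analysis remain true, with the same constant, in negative curvature. The isoperimetric and Sobolev inequalities on hyperbolic space $\Hy^d$ are the standard examples, and by a theorem of Weil the planar isoperimetric inequality holds on every Cartan--Hadamard surface; see \cite{Hebey}. Results of this kind usually rest on rearrangement, or on a pointwise comparison of positive kernels as in \cite{BFL}. Neither method is well suited to oscillatory estimates such as the Strichartz inequality
\begin{equation}\label{e:euclid}
\|e^{is\Delta}f\|_{L^4(\R\times\R^2)}\leq 2^{-1/2}\|f\|_{L^2(\R^2)}.
\end{equation}
The constant in \eqref{e:euclid} is optimal and gaussians are the extremisers. These facts are due to Ozawa--Tsutsumi \cite{OT}, Foschi \cite{Foschi} and Hundertmark--Zharnitsky \cite{HZ}.

Following the heat-flow proof of \eqref{e:euclid} in \cite{BBCH}, Bennett, Bez and Iliopoulou \cite{BBI} showed that the deficits in \eqref{e:euclid}, and in its counterparts for the wave and Klein--Gordon equations, are \emph{completely monotone} along suitable linear flows. That is, as functions $Q(t)$ of the flow time, they satisfy $(-1)^kQ^{(k)}\geq0$ for all $k\geq 0$. They also suggested that monotonicity might persist on Riemannian manifolds, by an argument which gives up the sharp constant. Strichartz inequalities on $\Hy^d$ have been studied extensively (see \cite{Banica}, \cite{AP}, \cite{IS} for the Schr\"odinger equation and \cite{Tataru}, \cite{APV} for the wave equation), but we know of no case in which the best constant has been found.

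In this paper we show that both the sharp constant and the complete monotonicity survive in constant negative curvature. Our main result is that
\begin{equation}\label{e:main}
\|e^{is\Delta}f\|_{L^4(\R\times\Hy^2)}< 2^{-1/2}\|f\|_{L^2(\Hy^2)}
\end{equation}
for every nonzero $f$, that the constant cannot be lowered, and that
\[
t\mapsto \tfrac14\|e^{t\Delta}f\|_{L^2(\Hy^2)}^4-\|e^{is\Delta}e^{t\Delta}f\|_{L^4(\R\times\Hy^2)}^4
\]
is completely monotone.

Foschi's proof of \eqref{e:euclid} uses the galilean and scaling symmetries to show that a certain convolution is constant on its support. Neither symmetry exists on $\Hy^2$. The convolution is replaced by a nonconstant function of two variables, given by an integral of a product of eight gamma functions, and \eqref{e:main} requires an upper bound for it with no loss at all. We obtain this bound by recognising in the integrand the real and imaginary parts of the Cauchy transform of a probability density. A symmetrisation then writes the difference between the euclidean and hyperbolic quantities as a sum of two positive terms.

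The sign of the curvature alone does not explain \eqref{e:main}. We construct complete metrics on $\R^2$ whose curvature is nonpositive, compactly supported and as small as we please, for which \eqref{e:euclid} is false. So there is no Strichartz analogue of Weil's theorem, even perturbatively.

For the wave equation our comparison with euclidean space holds in every dimension, and so covers exponents which are not even integers. For the Schr\"odinger equation we treat only $d=2$. In particular we do not settle the conjecture of \cite{HZ} that gaussians are extremal on $\R^d$ for $d\geq3$; see \cite{GNO} for its present status.

\emph{Organisation.} Section \ref{sect2} contains the results on hyperbolic space, for the Schr\"odinger, wave and Klein--Gordon equations in turn. Section \ref{sect3} contains the counterexample in variable curvature.

\section{Monotonicity and sharp Strichartz inequalities on hyperbolic space}\label{sect2}
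We begin with notation and with three lemmas which are common to the different equations. We realise $\Hy^d$, $d\geq2$, as the hyperboloid $\{z=(z_0,z')\in\R\times\R^d: z_0=\sqrt{1+|z'|^2}\}$ of curvature $-1$, and write
\[
\rho=\frac{d-1}{2},\qquad D=\sqrt{-\Delta-\rho^2},\qquad [z,\omega]=z_0-z'\cdot\omega\quad(\omega\in\mathbb{S}^{d-1}).
\]
The facts in this paragraph are standard; see \cite{Helgason}. The Helgason--Fourier transform $f\mapsto\widehat f$ is a unitary map from $L^2(\Hy^d)$ onto $L^2((0,\infty)\times\mathbb{S}^{d-1},n(\lambda)\dd\lambda\dd\omega)$ which turns $D$ into multiplication by $\lambda$, and
\begin{equation}\label{e:inversion}
f(z)=\int_0^\infty\int_{\mathbb{S}^{d-1}}\widehat f(\lambda,\omega)[z,\omega]^{-\rho-i\lambda}\dd\omega\,n(\lambda)\dd\lambda,
\qquad n(\lambda)=\frac{|\Gamma(\rho+i\lambda)|^2}{(2\pi)^d|\Gamma(i\lambda)|^2}.
\end{equation}
Let $\phi_\lambda$ be the radial solution of $-\Delta\phi=(\rho^2+\lambda^2)\phi$ with $\phi(0)=1$. For real $\lambda$ it satisfies $|\phi_\lambda(r)|\leq\phi_0(r)\lesssim(1+r)e^{-\rho r}$. If $\Phi$ is bounded with compact support, then $\Phi(D)$ is convolution with $\int_0^\infty\Phi(\lambda)\phi_\lambda\dd\nu(\lambda)$, where $\mathrm{d}\nu(\lambda)=|\mathbb{S}^{d-1}|n(\lambda)\dd\lambda$. Conversely, if $k$ is radial and $|k|\phi_0$ is integrable, then convolution with $k$ is $\Phi(D)$, where $\Phi(\mu)=\int_{\Hy^d}k\phi_\mu$. In particular, convolution with $\phi_{\lambda_1}\phi_{\lambda_2}$ is the operator $K(\lambda_1,\lambda_2,D)$, where
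\[
K(\lambda_1,\lambda_2,\mu)=\int_{\Hy^d}\phi_{\lambda_1}\phi_{\lambda_2}\phi_\mu.
\]
We have $K\geq0$, since $\phi_{\lambda_1}\phi_{\lambda_2}$ is positive definite.

Let $E$ and $B$ be positive continuous functions on $(0,\infty)$, and let $\ell\geq2$ be an integer. On $L^2((\Hy^d)^\ell)$ we put $H=E(D_1)+\cdots+E(D_\ell)$, where $D_j$ acts in the $j$th variable, and
\[
\mathcal{T}F(s,z)=\big(e^{isH}B(D_1)\cdots B(D_\ell)F\big)(z,\dots,z).
\]
This is defined initially for $F$ whose joint spectrum is a compact subset of $(0,\infty)^\ell$. Note that $\mathcal{T}(f^{\otimes\ell})=(e^{isE(D)}B(D)f)^\ell$.

\begin{lemma}\label{l:monotone}
Suppose that $\mathcal{T}$ extends to a bounded operator into $L^2(\R\times\Hy^d)$ with $\|\mathcal{T}\|^2\leq C$. Then for every $F\in L^2((\Hy^d)^\ell)$ the function $t\mapsto C\|e^{-tH}F\|_2^2-\|\mathcal{T}e^{-tH}F\|_2^2$ is completely monotone on $(0,\infty)$.
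\end{lemma}
\begin{proof}
The function $\mathcal{T}e^{i\sigma H}F$ is a time translate of $\mathcal{T}F$. Hence the nonnegative operator $A=C-\mathcal{T}^*\mathcal{T}$ commutes with $e^{i\sigma H}$ for all $\sigma\in\R$, and so with all bounded functions of $H$. The function in question is therefore $\|e^{-tH}A^{1/2}F\|_2^2$. As $H\geq0$, this is the Laplace transform of a finite positive measure on $[0,\infty)$.
\end{proof}

The next lemma replaces the Cauchy--Schwarz argument of \cite{Foschi}. It is a form of Kato's criterion for smoothness \cite{Kato}.

\begin{lemma}\label{l:multiplier}
Let $\ell=2$. Suppose that for each $\mu>0$ the image of the measure
\begin{equation}\label{e:measure}
B(\lambda_1)^2B(\lambda_2)^2K(\lambda_1,\lambda_2,\mu)\dd\nu(\lambda_1)\dd\nu(\lambda_2)
\end{equation}
under the map $\tau=E(\lambda_1)+E(\lambda_2)$ is $I(\tau,\mu)\dd\tau$, where $I$ is measurable and $2\pi I<C$ everywhere. Then $\mathcal{T}$ extends to a bounded operator, and $\|\mathcal{T}F\|_2^2<C\|F\|_2^2$ for all nonzero $F\in L^2((\Hy^d)^2)$.
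\end{lemma}
\begin{proof}
Let $P_N$ be the spectral projection of $(D_1,D_2)$ onto $[1/N,N]^2$. Take $G\in C_c(\R\times\Hy^d)$ and let $G_\tau=\int e^{-is\tau}G(s,\cdot)\dd s$. The operator $(\mathcal{T}P_N)(\mathcal{T}P_N)^*$ is space-time convolution with
\[
\bigg(\int_{1/N}^Ne^{isE(\lambda)}B(\lambda)^2\phi_\lambda\dd\nu(\lambda)\bigg)^2.
\]
Multiplying out the square, and writing $\tau=E(\lambda_1)+E(\lambda_2)$, we find
\[
\|(\mathcal{T}P_N)^*G\|_2^2=\int_{[1/N,N]^2}B(\lambda_1)^2B(\lambda_2)^2\langle K(\lambda_1,\lambda_2,D)G_\tau,G_\tau\rangle\dd\nu(\lambda_1)\dd\nu(\lambda_2).
\]
By Plancherel's theorem on $\Hy^d$ and monotone convergence, this increases to $\int\langle I(\tau,D)G_\tau,G_\tau\rangle\dd\tau$ as $N\to\infty$. Since $\int\|G_\tau\|_2^2\dd\tau=2\pi\|G\|_2^2$, it follows that $\|\mathcal{T}\|^2\leq C$ and that $\mathcal{T}\mathcal{T}^*$ is unitarily equivalent to multiplication by $2\pi I$. If $\|\mathcal{T}F\|_2^2=C\|F\|_2^2$ for some $F\neq0$, then $\mathcal{T}F$ is an eigenvector of $\mathcal{T}\mathcal{T}^*$ with eigenvalue $C$. This is impossible because $2\pi I<C$.
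\end{proof}

For $m\geq0$ let $D_m=\sqrt{D^2+m^2}$, so that $D_0=D$ and $D_\rho=\sqrt{-\Delta}$. We write $\mathcal{H}_m$ for the completion of $H^{1/2}(\Hy^d)$ in the norm $\|D_m^{1/2}f\|_2$. Propagators are extended to $\mathcal{H}_m$ by continuity once the relevant inequality is known on a dense subspace. Finally, $W_d$ denotes the best constant in the euclidean inequality
\begin{equation}\label{e:euclidwave}
\|e^{is|\nabla|}F\|_{L^p(\R\times\R^d)}\leq W_d\big\||\nabla|^{1/2}F\big\|_{L^2(\R^d)},\qquad p=\frac{2(d+1)}{d-1}.
\end{equation}

\begin{lemma}\label{l:lower}
If $\|e^{is\Delta}f\|_{L^4(\R\times\Hy^2)}\leq C\|f\|_2$ for all $f$, then $C\geq2^{-1/2}$. If $p$ is as in \eqref{e:euclidwave} and $\|e^{isD_m}f\|_{L^p(\R\times\Hy^d)}\leq C\|f\|_{\mathcal{H}_m}$ for all $f$, then $C\geq W_d$.
\end{lemma}
\begin{proof}
By scaling, each inequality holds with the same constant for the metric $\mathrm{d}r^2+\delta^{-2}\sinh^2(\delta r)\dd\omega^2$ on $\R^d$, with $\rho$ and $m$ replaced by $\delta\rho$ and $\delta m$. Let $L_\delta$ be the Laplacian of this metric, conjugated by the square root of the volume density so that it acts on $L^2(\R^d)$. As $\delta\to0$, the density tends to $1$ locally uniformly, and $L_\delta\varphi\to\Delta_{\R^d}\varphi$ for $\varphi$ in the common core $C_c^\infty(\R^d)$. By \cite[Theorems VIII.20 and VIII.25]{RS}, the nonnegative operators $A_\delta=-L_\delta+\delta^2(m^2-\rho^2)$ satisfy $\Phi(A_\delta)\to\Phi(-\Delta_{\R^d})$ strongly for all bounded continuous $\Phi$. (For the Schr\"odinger equation take $m=\rho$.)

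Let $F\in L^2(\R^d)$ have compact Fourier support, and choose $\eta\in C_c(\R)$ with $\eta(-\Delta_{\R^d})F=F$. We use $\eta(A_\delta)F$ as initial data. The norms of these data converge to the corresponding norm of $F$, and the solutions converge to the euclidean solution in $L^2_{\mathrm{loc}}(\R\times\R^d)$. By Fatou's lemma along a subsequence, $F$ satisfies the euclidean inequality with constant $C$. Such $F$ are dense.
\end{proof}

\subsection{The Schr\"odinger equation}
\begin{theorem}\label{t:Schro}
For every nonzero $f\in L^2(\Hy^2)$,
\[
\|e^{is\Delta}f\|_{L^4(\R\times\Hy^2)}<2^{-1/2}\|f\|_{L^2(\Hy^2)},
\]
and the constant is optimal. Moreover, the function $Q:(0,\infty)\to\R$ given by
\[
Q(t)=\tfrac14\|e^{t\Delta}f\|_{L^2(\Hy^2)}^4-\|e^{is\Delta}e^{t\Delta}f\|_{L^4(\R\times\Hy^2)}^4
\]
is completely monotone.
\end{theorem}
The proof bounds the operator $\mathcal{T}$ on arbitrary functions of two variables. So it also gives the sharp bilinear inequality $\|e^{is\Delta}f\,e^{is\Delta}g\|_{L^2(\R\times\Hy^2)}\leq\frac12\|f\|_2\|g\|_2$.

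On $\Hy^2$ we have $\phi_\lambda(r)=P_{-1/2+i\lambda}(\cosh r)$ and $\mathrm{d}\nu(\lambda)=\frac1{2\pi}\lambda\tanh\pi\lambda\dd\lambda$. The integral of a product of three such Legendre functions is known in closed form. The formula goes back to Mizony \cite{Mizony}, and is the case $d=2$ of formula (1) of Bros, Epstein, Gaudin, Moschella and Pasquier \cite{BEGMP}. It reads
\begin{equation}\label{e:triple}
K(\lambda_1,\lambda_2,\mu)=\frac{\cosh\pi\lambda_1\cosh\pi\lambda_2\cosh\pi\mu}{2\pi^4}\,h(\lambda_1+\lambda_2)\,h(\lambda_1-\lambda_2),
\end{equation}
where $h$ is the even function
\[
h(a)=\bigg|\Gamma\Big(\frac14+\frac{i(a+\mu)}2\Big)\,\Gamma\Big(\frac14+\frac{i(a-\mu)}2\Big)\bigg|^2.
\]

\begin{proof}[Proof of Theorem \ref{t:Schro}]
Take $\ell=2$, $E(\lambda)=\lambda^2+\frac14$ and $B=1$, so that $E(D)=-\Delta$. The sign of $s$ does not affect any of the norms. By Lemmas \ref{l:monotone}, \ref{l:multiplier} and \ref{l:lower}, it suffices to prove that
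\begin{equation}\label{e:goal}
8\pi I(\tau,\mu)<1.
\end{equation}
Fix $\mu>0$, and set
\[
c=\cosh\pi\mu,\qquad w(y)=\frac{c}{4\pi^3}\frac{h(\sqrt y)}{\sqrt y}\quad(y>0).
\]
The function $w$ is positive and continuous, and $w(y)\lesssim_\mu y^{-1/2}e^{-\pi\sqrt y}$ by Stirling's formula. Since $I(\tau,\mu)=0$ for $\tau\leq\frac12$, we may assume that $X=2\tau-1$ is positive.

\begin{lemma}\label{l:density}
With $x=X-y$ we have
\[
8\pi I(\tau,\mu)=\frac{\pi}{c}\int_0^X(x-y)\cosh(\pi\sqrt x)\,w(x)w(y)\dd y.
\]
\end{lemma}
\begin{proof}
Let $a=\lambda_1+\lambda_2$ and $b=\lambda_1-\lambda_2$. Then
\[
\lambda_1\lambda_2\sinh\pi\lambda_1\sinh\pi\lambda_2=\tfrac18(a^2-b^2)(\cosh\pi a-\cosh\pi b)
\]
and $\mathrm{d}\lambda_1\dd\lambda_2=\frac12\dd a\dd b$. By \eqref{e:triple}, the measure \eqref{e:measure} becomes
\[
\frac{c}{128\pi^6}(a^2-b^2)(\cosh\pi a-\cosh\pi b)\,h(a)h(b)\dd a\dd b
\]
on the sector $|b|<a$, and $\tau=\frac12(a^2+b^2+1)$. Both the density and $\tau$ are invariant under $b\mapsto-b$ and under $(a,b)\mapsto(b,a)$. We may therefore replace the sector by the quadrant $a,b>0$.

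There we put $x=a^2$ and $y=b^2$, so that $x+y=2\tau-1$ and
\[
h(a)h(b)\dd a\dd b=\frac{4\pi^6}{c^2}w(x)w(y)\dd x\dd y=\frac{8\pi^6}{c^2}w(x)w(y)\dd\tau\dd y.
\]
Hence
\[
I(\tau,\mu)=\frac1{16c}\int_0^X(x-y)\big(\cosh\pi\sqrt x-\cosh\pi\sqrt y\big)w(x)w(y)\dd y.
\]
The two hyperbolic cosines contribute equally, as one sees by interchanging $x$ and $y$.
\end{proof}

The key point is that $\frac\pi c\sinh(\pi\sqrt x)w(x)$ is the Hilbert transform of $w$ on the positive axis.

\begin{lemma}\label{l:Cauchy}
The function $w$ is a probability density on $(0,\infty)$. Its Cauchy transform
\[
M(\zeta)=\int_0^\infty\frac{w(y)}{y-\zeta}\dd y,\qquad\zeta\in\mathbb{C}\setminus[0,\infty),
\]
satisfies $|M(\zeta)|\lesssim_\mu|\zeta|^{-1/2}$, and for $x>0$,
\begin{equation}\label{e:boundary}
M(x+i0)=\frac\pi c\big(-\sinh\pi\sqrt x+ic\big)w(x).
\end{equation}
\end{lemma}
\begin{proof}
For $\zeta\in\mathbb{C}\setminus[0,\infty)$ let $\kappa=\sqrt{-\zeta}$, with $\Re\,\kappa>0$, and define
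\[
M_0(\zeta)=\frac{\gamma(\kappa)}{2\kappa},\qquad
\gamma(\kappa)=\prod_{\pm}\frac{\Gamma\big(\frac14+\frac{\kappa\pm i\mu}2\big)}{\Gamma\big(\frac34+\frac{\kappa\pm i\mu}2\big)}.
\]
The function $\gamma$ is holomorphic for $\Re\,\kappa>-\frac12$. By Stirling's formula, $\kappa\gamma(\kappa)\to2$ as $|\kappa|\to\infty$, uniformly in $\Re\,\kappa\geq0$. So $M_0$ is holomorphic on the slit plane, $|M_0(\zeta)|\lesssim_\mu|\zeta|^{-1/2}$, and $-\zeta M_0(\zeta)\to1$ as $|\zeta|\to\infty$. Also $M_0(\overline\zeta)=\overline{M_0(\zeta)}$.

As $\zeta\to a^2+i0$, where $a>0$, we have $\kappa\to-ia$. The reflection formula in the form $1/\Gamma(\frac34-\xi)=\pi^{-1}\Gamma(\frac14+\xi)\sin\pi(\frac14+\xi)$ gives
\[
\gamma(-ia)=\frac{h(a)}{\pi^2}\prod_\pm\sin\Big(\frac\pi4+\frac{i\pi(a\pm\mu)}2\Big)=\frac{h(a)}{2\pi^2}\big(c+i\sinh\pi a\big).
\]
Dividing by $-2ia$, we see that $M_0$ has the boundary values \eqref{e:boundary}. In particular its jump across the slit is $2\pi iw$. Cauchy's formula on a keyhole contour now gives $M_0=M$, the small and large circles contributing nothing in the limit by the bounds above. Finally, $\int_0^\infty w=\lim_{\zeta\to-\infty}(-\zeta)M(\zeta)=1$.
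\end{proof}

Let $\zeta=X+i\eta$ with $0<\eta<1$. Symmetrising in $y$ and $y'$, we obtain
\begin{equation}\label{e:sym}
\int_0^\infty(2y-\zeta)M(\zeta-y)w(y)\dd y=\int_0^\infty\int_0^\infty\frac{2y-\zeta}{y+y'-\zeta}\,w(y)w(y')\dd y\dd y'=1.
\end{equation}
Uniformly in $\eta$, the integrand on the left is bounded by a multiple of $(1+y)|X-y|^{-1/2}w(y)$, which is integrable because $X>0$. We may therefore let $\eta\to0$. Taking real parts and using \eqref{e:boundary}, we get
\[
1=\frac\pi c\int_0^X(x-y)\sinh(\pi\sqrt x)\,w(x)w(y)\dd y+\int_X^\infty(2y-X)M(X-y)w(y)\dd y,
\]
where again $x=X-y$. We subtract the identity of Lemma \ref{l:density}, use $\sinh\theta-\cosh\theta=-e^{-\theta}$, and symmetrise in $x$ and $y$. The result is
\begin{equation}\label{e:deficit}
\begin{aligned}
1-8\pi I(\tau,\mu)&=\frac{\pi}{2c}\int_0^X(x-y)\big(e^{-\pi\sqrt y}-e^{-\pi\sqrt x}\big)w(x)w(y)\dd y\\
&\qquad+\int_X^\infty(2y-X)M(X-y)w(y)\dd y.
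\end{aligned}
\end{equation}
The first integrand is positive for $x\neq y$. The second is positive because $M>0$ on the negative axis. This proves \eqref{e:goal}.
\end{proof}

\begin{remark}
In the euclidean plane the role of $w$ is played by the arcsine density $\pi^{-1}(y(\mu^2-y))^{-1/2}$ on $(0,\mu^2)$, whose Hilbert transform vanishes on its support. For $X>\mu^2$, the identity \eqref{e:sym} then says that the self-convolution of the measure on the paraboloid is constant. Thus \eqref{e:sym} takes the place of the symmetries used in \cite{Foschi} and \cite{BBI}.
\end{remark}

\subsection{The wave equation}
We next consider the shifted wave equation $\partial_s^2u=(\Delta+\rho^2)u$.

\begin{theorem}\label{t:wave}
Let $d\geq2$ and $p=\frac{2(d+1)}{d-1}$. For every nonzero $f\in\mathcal{H}_0$,
\begin{equation}\label{e:wave}
\|e^{isD}f\|_{L^p(\R\times\Hy^d)}\leq W_d\big\|(1-e^{-2\pi D})^{1/2}f\big\|_{\mathcal{H}_0}<W_d\|f\|_{\mathcal{H}_0},
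\end{equation}
and $W_d$ is the norm of the propagator from $\mathcal{H}_0$ to $L^p(\R\times\Hy^d)$. If $(p,d)\in\{(6,2),(4,3)\}$, then $W_d^p=\frac1{2\pi}$ and the function $Q:(0,\infty)\to\R$ given by
\[
Q(t)=\frac1{2\pi}\|e^{-tD}f\|_{\mathcal{H}_0}^p-\|e^{isD}e^{-tD}f\|_{L^p(\R\times\Hy^d)}^p
\]
is completely monotone.
\end{theorem}
The values of $W_2$ and $W_3$ are due to Foschi \cite{Foschi}. The proof of \eqref{e:wave} does not require the value of $W_d$. It uses the conformal identification of $\R\times\Hy^d$ with the interior of the forward light cone, which Tataru \cite{Tataru} applied to Strichartz estimates. The factor $1-e^{-2\pi D}$ is the thermal factor familiar from quantum field theory in the Milne universe \cite{BD}.

\begin{proof}[Proof of Theorem \ref{t:wave}]
Assume first that $\widehat f\in C_c^\infty((0,\infty)\times\mathbb{S}^{d-1})$. Let $\mathcal{S}f$ be the function on $\R^d$ whose Fourier transform $\int\mathcal{S}f(x)e^{-ix\cdot\xi}\dd x$ at $\xi=\varrho\omega$ is
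\[
\varrho^{-\rho-1}\int_0^\infty G(\lambda,\omega)\varrho^{i\lambda}\dd\lambda,\qquad
G(\lambda,\omega)=\frac{(2\pi)^d\,e^{i\pi(\rho+i\lambda)/2}}{\Gamma(\rho+i\lambda)}\,n(\lambda)\widehat f(\lambda,\omega).
\]
By Plancherel's theorem in the variable $\log\varrho$, and since $|\Gamma(i\lambda)|^{-2}=\pi^{-1}\lambda\sinh\pi\lambda$,
\begin{equation}\label{e:norm}
\big\||\nabla|^{1/2}\mathcal{S}f\big\|_2^2=(2\pi)^{1-d}\iint|G|^2\dd\omega\dd\lambda
=\iint\lambda(1-e^{-2\pi\lambda})|\widehat f|^2\dd\omega\,n(\lambda)\dd\lambda.
\end{equation}

For $\eta>0$ let $U_\eta(x_0,x)=e^{-(\eta+ix_0)|\nabla|}\mathcal{S}f(x)$. At the point $(x_0,x)=e^sz$, with $z\in\Hy^d$, Fubini's theorem and Euler's integral in the variable $\varrho$ give
\[
U_\eta(e^sz)=\frac1{(2\pi)^d}\iint G(\lambda,\omega)\,\Gamma(\rho+i\lambda)\big(\eta+ie^s[z,\omega]\big)^{-\rho-i\lambda}\dd\omega\dd\lambda.
\]
As $\eta\to0$, the right-hand side converges pointwise, while $U_\eta$ converges in $L^p$ to $U=e^{-ix_0|\nabla|}\mathcal{S}f$ by \eqref{e:euclidwave}. Comparing with \eqref{e:inversion}, we find that almost everywhere
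\begin{equation}\label{e:transfer}
U(e^sz)=e^{-\rho s}\,e^{-isD}f(z).
\end{equation}
Inside the forward cone $\mathrm{d}x_0\dd x=e^{(d+1)s}\dd s\dd z$, and $p\rho=d+1$. So $\|e^{-isD}f\|_{L^p(\R\times\Hy^d)}\leq\|U\|_{L^p(\R\times\R^d)}$. Now \eqref{e:wave} follows from \eqref{e:euclidwave}, \eqref{e:norm} and density, and the optimality of $W_d$ follows from Lemma \ref{l:lower}.

Finally let $d\in\{2,3\}$ and $\ell=p/2$. Foschi's proof of \eqref{e:euclidwave} is a single application of the Cauchy--Schwarz inequality, combined with the fact that the $\ell$-fold convolution of the invariant measure on the cone is constant on its support. It therefore applies unchanged to finite sums $\sum_jU_{j,1}\cdots U_{j,\ell}$ of products of half-waves. It bounds their $L^2$ norm by $W_d^\ell$ times the norm of the data in the Hilbert space tensor power $(\dot H^{1/2}(\R^d))^{\otimes\ell}$. By \eqref{e:norm}, $\mathcal{S}^{\otimes\ell}$ is a contraction from $\mathcal{H}_0^{\otimes\ell}$ into this space. Using \eqref{e:transfer} we conclude that $\|\mathcal{T}\|^2\leq W_d^p$ for $E(\lambda)=\lambda$ and $B(\lambda)=\lambda^{-1/2}$. It remains to apply Lemma \ref{l:monotone} to $F=(D^{1/2}f)^{\otimes\ell}$.
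\end{proof}

\subsection{The Klein--Gordon equation}
In three dimensions we can allow any mass. The case $m=1$ is the unshifted wave equation $\partial_s^2u=\Delta u$.

\begin{theorem}\label{t:KG}
Let $d=3$ and $m\geq0$. For every nonzero $f\in\mathcal{H}_m$,
\[
\|e^{isD_m}f\|_{L^4(\R\times\Hy^3)}<(2\pi)^{-1/4}\|f\|_{\mathcal{H}_m},
\]
and the constant is optimal. Moreover, the function $Q:(0,\infty)\to\R$ given by
\[
Q(t)=\frac1{2\pi}\|e^{-tD_m}f\|_{\mathcal{H}_m}^4-\|e^{isD_m}e^{-tD_m}f\|_{L^4(\R\times\Hy^3)}^4
\]
is completely monotone.
\end{theorem}
On $\R^3$ the corresponding sharp Klein--Gordon inequality is due to Quilodr\'an \cite{Q}, and its complete monotonicity was proved in \cite{BBI}.

\begin{proof}[Proof of Theorem \ref{t:KG}]
Here $\phi_\lambda(r)=\frac{\sin\lambda r}{\lambda\sinh r}$ and $\mathrm{d}\nu(\lambda)=\frac{\lambda^2}{2\pi^2}\dd\lambda$. Therefore
\[
K(\lambda_1,\lambda_2,\mu)=\frac{2\pi}{\lambda_1\lambda_2}\big(\Psi(\lambda_1-\lambda_2)-\Psi(\lambda_1+\lambda_2)\big),
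\]
where
\[
\Psi(b)=\int_0^\infty\cos(br)\phi_\mu(r)\dd r=\frac{\pi\sinh\pi\mu}{2\mu(\cosh\pi\mu+\cosh\pi b)}.
\]
This function is positive, and $\int_\R\Psi=\pi\phi_\mu(0)=\pi$ by Fourier inversion.

Take $\ell=2$, $E(\lambda)=\sqrt{\lambda^2+m^2}$ and $B=E^{-1/2}$. In the variables $E_j=E(\lambda_j)$, the measure \eqref{e:measure} is
\[
\frac1{2\pi^3}\big(\Psi(\lambda_1-\lambda_2)-\Psi(\lambda_1+\lambda_2)\big)\dd E_1\dd E_2.
\]
Along the segment $E_1+E_2=\tau$, the derivative of $\lambda_1-\lambda_2$ with respect to $E_1$ is $E_1/\lambda_1+E_2/\lambda_2\geq2$. So $I(\tau,\mu)=0$ for $\tau\leq2m$, while for $\tau>2m$,
\[
2\pi I(\tau,\mu)<\frac1{\pi^2}\int_m^{\tau-m}\Psi(\lambda_1-\lambda_2)\dd E_1\leq\frac1{2\pi^2}\int_\R\Psi=\frac1{2\pi}.
\]
The theorem follows from Lemmas \ref{l:monotone} and \ref{l:multiplier} with $F=(D_m^{1/2}f)^{\otimes2}$, and from Lemma \ref{l:lower}.
\end{proof}

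\section{Remarks on surfaces of variable curvature}\label{sect3}
If the curvature of a Cartan--Hadamard surface tends to $-\infty$, then its Laplacian has eigenvalues \cite{DL}, and no global Strichartz inequality holds. In view of Theorem \ref{t:Schro}, one might still expect the euclidean constant to be valid when the curvature is nonpositive and mild. This is not so.

\begin{theorem}\label{t:CH}
There exist a nonnegative $\chi\in C_c^\infty(\R)$ and a smooth, nonnegative, convex function $\psi$ on $\R$, with $\psi''$ of compact support, for which the following holds. For all sufficiently small $\delta>0$, the inequality \eqref{e:euclid} fails on $\R^2$ equipped with the metric
\[
g_\delta=J^2\dd x_1^2+\mathrm{d}x_2^2,\qquad J=1+\delta\chi(x_1)\psi(x_2).
\]
\end{theorem}
Since $J\geq1$, the metric $g_\delta$ is complete. Its curvature is $-\delta\chi(x_1)\psi''(x_2)/J$. This is nonpositive, is supported in a fixed compact set, and tends to zero with all its derivatives as $\delta\to0$. The idea is that a fast wave packet experiences the curved region as a thin diverging lens. A suitable diverging lens turns out to increase the $L^4$ norm of a gaussian.

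\begin{proof}[Proof of Theorem \ref{t:CH}]
In this proof $\Delta$ is the euclidean Laplacian and $\Delta_\delta$ is that of $g_\delta$. The gaussian solution
\[
u_0(s,x)=\frac1{1+i+is}\exp\Big(-\frac{|x|^2}{4(1+i+is)}\Big),\qquad f=u_0(0,\cdot),
\]
gives equality in \eqref{e:euclid}. For a real function $\psi=\psi(x_2)$, define $U^\psi(s)=u_0(s)$ for $s<0$ and $U^\psi(s)=e^{is\Delta}(e^{i\psi}f)$ for $s>0$.

\begin{lemma}\label{l:lens}
There is a smooth, nonnegative, convex $\psi$, with $\psi''$ of compact support, such that $\|U^\psi\|_{L^4(\R\times\R^2)}>2^{-1/2}\|f\|_2$.
\end{lemma}
\begin{proof}
If $\psi f\in L^2$, then $\varepsilon\mapsto e^{i\varepsilon\psi}f$ is differentiable in $L^2$. By \eqref{e:euclid},
\[
\mathcal{L}(\psi):=\frac{\mathrm{d}}{\mathrm{d}\varepsilon}\Big|_{\varepsilon=0}\|U^{\varepsilon\psi}\|_4^4=-4\,\Im\int_0^\infty\int_{\R^2}|u_0|^4\,\frac{e^{is\Delta}(\psi f)}{u_0}\dd x\dd s,
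\]
and this depends continuously on $\psi f\in L^2$.

Let $\beta=1+\frac{is}{1+i}$ and $\theta=2\arg\beta$. Then $\beta-\overline\beta=is$, and $\theta$ increases from $0$ to $\frac\pi2$ as $s$ runs over $(0,\infty)$. The function $|u_0(s,\cdot)|^4$ is a centred gaussian with variance $|\beta|^2$ in each coordinate and mass $\pi/(1+(1+s)^2)=\frac\pi2\frac{\mathrm{d}\theta}{\mathrm{d}s}$. For real $k$,
\[
\frac{e^{is\Delta}(e^{kx_2}f)}{u_0}=\exp\Big(\frac{kx_2+ik^2s}{\beta}\Big).
\]
The average of this against the normalised gaussian is
\[
\exp\Big(\frac{k^2\overline\beta}{2\beta}+\frac{k^2(\beta-\overline\beta)}{\beta}\Big)=\exp\big(2\alpha-\alpha e^{-i\theta}\big),\qquad\alpha=\frac{k^2}2.
\]
Consequently
\[
\mathcal{L}(\cosh kx_2)=-2\pi e^{2\alpha}\,\Im\int_0^{\pi/2}\exp(-\alpha e^{-i\theta})\dd\theta
=-2\pi e^{2\alpha}\Big(\frac{\sin\alpha}{\alpha}+O(\alpha^{-2})\Big).
\]
The last step follows by integrating by parts twice, since the exponential has modulus at most $1$ on the interval. So $\mathcal{L}(\cosh kx_2)>0$ for a suitable large $k$.

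Now multiply the second derivative of $\cosh kx_2$ by smooth compactly supported cutoffs increasing to $1$, and integrate twice, keeping the value and the slope at the origin. This gives smooth convex functions $\psi_j$ with $\psi_j''$ of compact support, which lie between $1$ and $\cosh kx_2$ and converge pointwise to the latter. By continuity, $\mathcal{L}(\psi_j)>0$ for large $j$. We take $\psi=\varepsilon\psi_j$ with $\varepsilon>0$ small.
\end{proof}

Fix this $\psi$, and any nonnegative $\chi\in C_c^\infty(\R)$ with integral $1$. Let $v=1/\delta$, and define
\[
V(s,x)=e^{i(vx_1-v^2s)}U^\psi(s,x_1-2vs,x_2),\qquad A(s,x)=e^{i(S(x)-v^2s)}f_s(x),
\]
where $f_s(x)=f(x_1-2vs,x_2)$ and $S(x)=vx_1+\psi(x_2)\int_{-\infty}^{x_1}\chi$. Let $u=e^{is\Delta_\delta}A(0)$. Then $\|u(0)\|_{L^2(g_\delta)}\to\|f\|_2$ as $\delta\to0$. We compare $u$ with $A$ while the packet crosses the lens, and with $V$ at other times.

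We have $\Delta_\delta=(J^{-1}\partial_1)^2+J^{-1}\partial_2J\partial_2$ and $\partial_1S=vJ$. Hence
\[
(i\partial_s+\Delta_\delta)A=e^{i(S-v^2s)}\big(2iv(J^{-1}-1)\partial_1+(J^{-1}\partial_1)^2\big)f_s+J^{-1}\partial_2(J\partial_2A).
\]
Since $v|J^{-1}-1|\leq\chi\psi$, and since $\psi$ grows at most linearly and has bounded derivatives, the right-hand side is bounded in $L^2(g_\delta)$ uniformly in $s$ and in $\delta\leq1$. By Duhamel's formula, $\|u(s)-A(s)\|_{L^2(g_\delta)}\lesssim v^{-1/2}$ at the times $s=\pm v^{-1/2}$. At these times the packet is centred at $x_1=\pm2v^{1/2}$, far from the support of $\chi$. Also $U^\psi(s)$ tends to $e^{i\psi}f$ as $s\to0+$ and to $f$ as $s\to0-$, in the Schwartz topology. So $\|A(s)-V(s)\|_{L^2(g_\delta)}\to0$ at these times too.

Fix $T<\infty$. For $v^{-1/2}\leq|s|\leq T$, the function $V$ solves the euclidean equation, and $U^\psi(s)$ stays in a bounded set of Schwartz functions. The coefficients of $\Delta_\delta-\Delta$ are supported where $x_1\in\operatorname{supp}\chi$, and there $|x_1-2vs|\geq v^{1/2}$ for large $v$. So $(i\partial_s+\Delta_\delta)V=O(v^{-N})$ in $L^2(g_\delta)$ for every $N$. A second application of Duhamel's formula gives
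\[
\sup_{v^{-1/2}\leq|s|\leq T}\|u(s)-V(s)\|_{L^2(g_\delta)}\to0.
\]
It follows that $|u(s,x_1+2vs,x_2)|\to|U^\psi(s,x)|$ in $L^2_{\mathrm{loc}}(\R\times\R^2)$. Since $J\geq1$, Fatou's lemma along subsequences and Lemma \ref{l:lens} yield
\[
\liminf_{\delta\to0}\frac{\|u\|_{L^4(\R\times(\R^2,g_\delta))}}{\|u(0)\|_{L^2(g_\delta)}}\geq\frac{\|U^\psi\|_4}{\|f\|_2}>2^{-1/2}.\qedhere
\]
\end{proof}

We do not know whether the best constant in the $L^2\to L^{2+4/d}$ Schr\"odinger inequality on $\Hy^d$ is the euclidean one when $d\geq3$. Theorem \ref{t:wave} shows that for the wave equation such a comparison can be made without knowing either constant.

\end{document}
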